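\documentclass[reqno,11pt]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of collapse for dipolar BEC]{A short proof of collapse for cylindrically symmetric dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellazzini and Forcella proved finite time blow-up for solutions of the dipolar Gross-Pitaevskii equation which lie below the Ground State energy, have negative virial functional, are cylindrically symmetric, and have finite variance along the dipole axis. We give a short proof of their theorem. The nonlinear force is written as the divergence of a Maxwell stress tensor. The whole nonlinear error in the localized virial identity is then bounded at once by an exterior $L^2$-norm, which is estimated by elementary means.
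\end{abstract}

\maketitle

\section{Introduction}

In a Bose-Einstein condensate (BEC) of particles carrying a dipole moment, the contact interaction competes with a long-range force whose sign depends on the direction, and the attractive part of this force can make the gas collapse, see \cite{LMS}. With no trap, and with the dipoles aligned along the $x_3$ axis, the mean field model is the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{GP}
\left\{\begin{aligned}
i\partial_tu+\frac12\Delta u&=\lambda_1|u|^2u+\lambda_2(K\ast|u|^2)u,\quad (t,x)\in\R\times\R^3,\\
u(0,x)&=u_0(x),
\end{aligned}\right.
\end{equation}
where $\lambda_1,\lambda_2\in\R$ and $K(x)=(x_1^2+x_2^2-2x_3^2)/|x|^5$. By \cite[Lemma 2.3]{CMS}, convolution with $K$ is the Fourier multiplier with symbol
\begin{equation}\label{eq:K}
\hat K(\xi)=4\pi\frac{\xi_3^2}{|\xi|^2}-\frac{4\pi}{3}.
\end{equation}
The parameters are in the \emph{Unstable Regime} when $\lambda_1+\lambda_2\hat K$ is negative somewhere, that is
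\begin{equation}\label{UR}
\lambda_1<\frac{4\pi}{3}\lambda_2\quad\hbox{if }\lambda_2\geq0,\qquad\qquad \lambda_1<-\frac{8\pi}{3}\lambda_2\quad\hbox{if }\lambda_2<0.
\end{equation}
We write
\[
M(u)=\int|u|^2\,dx,\quad T(u)=\int|\nabla u|^2\,dx,\quad P(u)=\int\left(\lambda_1|u|^2+\lambda_2K\ast|u|^2\right)|u|^2\,dx
\]
for the mass and for the kinetic and potential terms. The energy and the virial functional are
\begin{equation}\label{eq:EG}
E=\frac12(T+P),\qquad G=T+\frac32P=3E-\frac12T.
\end{equation}
Every $u_0\in H^1(\R^3)$ generates a unique maximal solution $u\in C(I;H^1(\R^3))$, $I=(-T_{min},T_{max})$, along which $M$ and $E$ are constant; see \cite{CMS} and \cite[Chapter 4]{Caz}.

Under \eqref{UR} the equation has standing waves \cite{AS,BJ}. Bellazzini and Jeanjean \cite{BJ} showed that the Ground State (or mountain pass) energy at mass $c>0$ is
\begin{equation}\label{eq:gamma}
\gamma(c)=\inf\left\{E(v)\ :\ v\in H^1(\R^3),\ M(v)=c,\ G(v)=0\right\},
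\end{equation}
and this formula is all we shall use about $\gamma$. Below this level the sign of $G$ governs the dynamics. If $G(u_0)>0$ the solution is global \cite{BJ} and scatters \cite{BF19}. If $G(u_0)<0$ it is unbounded in $H^1$ \cite{DFH}, and one asks whether its lifespan is finite.

For the focusing cubic NLS ($\lambda_2=0$, $\lambda_1<0$) with negative energy, this was proved by Glassey \cite{Gla} for finite variance, by Ogawa and Tsutsumi \cite{OT} for radial data, and by Martel \cite{Mar} in the class
\[
\Sigma_3=\left\{u\in H^1(\R^3)\ :\ u=u(|\bar x|,x_3),\ x_3u\in L^2(\R^3)\right\},\qquad \bar x=(x_1,x_2).
\]
See \cite{HR} for positive energies below the threshold. A recent preprint of Yang \cite{Yang}, extended to other powers in \cite{LY}, removes all symmetry and decay assumptions for NLS; these works concern local nonlinearities only. For the dipolar equation, Bellazzini and Forcella \cite{BF21} obtained the following result, and our purpose is to prove it in a simpler way.

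\begin{theorem}\label{thm:main}
Let \eqref{UR} hold, and let $u$ be a maximal solution of \eqref{GP} with values in $\Sigma_3$. If $E(u_0)<\gamma(M(u_0))$ and $G(u_0)<0$, then $T_{min}<\infty$ and $T_{max}<\infty$.
\end{theorem}

\begin{remark}
The proof uses only that $x_3u_0\in L^2$ and that the density $|u(t)|^2$ is cylindrically symmetric. It therefore applies as it stands to vortex data $u_0=e^{im\vartheta}v_0(|\bar x|,x_3)$, where $m\in\mathbb Z$ and $\vartheta$ is the polar angle of $\bar x$. Indeed, this form is preserved by the flow, by uniqueness and by invariance under phase shifts and rotations about the axis.
\end{remark}

The difficulty in Theorem \ref{thm:main} is the term $\int|u|^2\nabla\rho\cdot\nabla(K\ast|u|^2)\,dx$ in the virial identity with a truncated weight $\rho$. This term is nonlocal, it carries a derivative, and $\nabla\rho$ is unbounded. In \cite{BF21} it is cut along several nested cylinders. The pieces are handled by decay estimates for the second and fourth powers of the Riesz transforms, by a commutator estimate in Fourier variables, and by separate identities for the weight $x_3^2$. The only other account of the proof known to us, in the survey \cite{BF22}, takes the same route. We argue instead as follows.
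\begin{itemize}
\item Let $n=|u|^2$ and $h=\nabla\partial_3\Delta^{-1}n$; up to a constant, $h$ is the field generated by the dipoles. The nonlinear force is the divergence of a matrix $\Pi$ which is \emph{pointwise} quadratic in $(n,h)$.
\item After one integration by parts, only the bounded matrix $\nabla^2\rho$ acts on $\Pi$. If $\nabla^2\rho=\Id$ in a cylinder, the nonlinear error is at most a constant times the integral of $n^2+|h|^2$ outside the cylinder. No commutator appears, and the axial direction needs no separate estimate.
\item This integral is a small multiple of $1+T(u)$ when the cylinder is wide, whereas a scaling argument gives $G(u)\leq-\delta(1+T(u))$. Glassey's convexity argument concludes.
\end{itemize}

\begin{remark}
The ingredients have known origins. The reduction of the dipolar potential to a Poisson equation is in \cite{OGE,BCW}, and it exhibits \eqref{GP} as a system of Davey-Stewartson type. The divergence identity is Maxwell's classical one, and we claim no novelty for it; for related conservation laws and virial identities in the Davey-Stewartson setting see \cite{GS,Ros}. The shape of the weight and the exterior $L^4$ bound come from \cite{Mar}, and we prove the latter by Ladyzhenskaya's product argument. Absorbing the error by means of $G\lesssim-T$, and separating near from far sources, are both done in \cite{BF21}. Our contribution is the observation that the stress tensor replaces the analysis of the dipolar remainder in \cite[Sections 2, 5 and Appendix A]{BF21} by the two short lemmas of Section \ref{sec:2}.
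\end{remark}

\subsection{Notation and plan of the paper}
Integrals and norms with no domain indicated are over $\R^3$. We set $\Omega_R=\{x\in\R^3:|\bar x|>R\}$ and, for matrices, $A:B=\sum_{j,k}A_{jk}B_{jk}$. The constants implicit in $\lesssim$ depend at most on $\lambda_1,\lambda_2$ and on a fixed cut-off function.

Section \ref{sec:2} treats the nonlinearity, Section \ref{sec:3} contains the bound on $G$, and Section \ref{sec:4} proves Theorem \ref{thm:main}. For completeness, Appendix \ref{app} derives the standard virial identity for $H^1$ solutions. Apart from \eqref{eq:K}, \eqref{eq:gamma} and the local theory, we use only textbook facts.

\section{Local structure of the dipolar interaction}\label{sec:2}

Let $\mathcal H=\nabla\partial_3\Delta^{-1}$ be the vector-valued Fourier multiplier with symbol $\xi\,\xi_3/|\xi|^2$. Given $u\in H^1$, put
\[
n=|u|^2,\qquad h=\mathcal Hn,\qquad a=\lambda_1-\frac{4\pi}{3}\lambda_2,\qquad b=4\pi\lambda_2.
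\]
The field $h$ is real, and by \eqref{eq:K} the right-hand side of \eqref{GP} is $Wu$ with $W=an+bh_3$. The form of the symbol and Plancherel's theorem give
\begin{equation}\label{eq:h}
\partial_jh_k=\partial_kh_j,\qquad \nabla\cdot h=\partial_3n,\qquad \int|h|^2\,dx=\int nh_3\,dx.
\end{equation}
By the embedding $H^1\subset L^2\cap L^6$ and the boundedness of the Riesz transforms on $L^p$ for $1<p<\infty$, see \cite{Stein},
\begin{equation}\label{eq:reg}
n,\,h,\,W\in L^2\cap L^3,\qquad \nabla n,\,\nabla h,\,\nabla W\in L^{3/2},
\end{equation}
with continuous dependence on $u\in H^1$. In particular the Leibniz rule holds for products of two of $n,h_j,W$.

\subsection{The stress tensor}
We define
\[
\Pi_{jk}=\frac12\left(an^2+b|h|^2\right)\delta_{jk}+b\left(n\delta_{j3}-h_j\right)h_k,\qquad 1\leq j,k\leq3,
\]
so that $|\Pi|\lesssim n^2+|h|^2$ pointwise.

\begin{lemma}\label{lem:stress}
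For every $u\in H^1$,
\[
n\,\partial_kW=\sum_j\partial_j\Pi_{jk}\qquad\hbox{and}\qquad\int\tr\Pi\,dx=\frac32P(u).
\]
\end{lemma}

\begin{proof}
We have $n\partial_kn=\frac12\partial_k(n^2)$ and, by the first two relations in \eqref{eq:h},
\[
n\,\partial_kh_3=n\,\partial_3h_k=\partial_3(nh_k)-h_k\nabla\cdot h=\partial_3(nh_k)-\sum_j\partial_j(h_jh_k)+\frac12\partial_k|h|^2.
\]
This proves the first identity. Moreover $\tr\Pi=\frac32an^2+b\left(nh_3+\frac12|h|^2\right)$. By the last relation in \eqref{eq:h}, its integral is $\frac32\int nW\,dx=\frac32P(u)$.
\end{proof}

\subsection{Integral estimate outside a cylinder}
Symmetry enters the argument only here.

\begin{lemma}\label{lem:ext}
If $u\in H^1$ and $n=|u|^2$ depends only on $(|\bar x|,x_3)$, then for every $R>0$
\[
\int_{\Omega_{2R}}\left(n^2+|h|^2\right)dx\lesssim R^{-1}M(u)T(u)+R^{-3}M(u)^2.
\]
\end{lemma}

\begin{proof}
\emph{Estimate for $n$.} If $f=f(r,z)$ is a cylindrically symmetric function in $C_c^\infty(\R^3)$, then for $r>R$
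\[
|f(r,z)|\leq\frac1R\int_0^\infty|\partial_rf(s,z)|\,s\,ds\qquad\hbox{and}\qquad|f(r,z)|\leq\int_\R|\partial_zf(r,s)|\,ds.
\]
The first bound depends only on $z$ and the second only on $r$. Multiplying them and integrating against $2\pi r\,dr\,dz$ gives $\int_{\Omega_R}|f|^2\,dx\leq(2\pi R)^{-1}\|\nabla f\|_{L^1}^2$. By density and Fatou's lemma, this extends to cylindrically symmetric $f\in W^{1,1}$. Since $|\nabla n|\leq2|u||\nabla u|$, we obtain
\begin{equation}\label{eq:n}
\|n\|_{L^2(\Omega_R)}^2\lesssim R^{-1}M(u)T(u).
\end{equation}

\noindent\emph{Estimate for $h$.} Write $n=n_o+n_i$ with $n_o=n\mathbf 1_{\Omega_R}$. The symbol of $\mathcal H$ has modulus at most $1$, so $\|\mathcal Hn_o\|_{L^2}\leq\|n\|_{L^2(\Omega_R)}$. A point $x\in\Omega_{2R}$ is at distance greater than $R$ from the support of $n_i$, so we can differentiate the Newtonian potential under the integral sign:
\[
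|\mathcal Hn_i(x)|=\left|\nabla\partial_3\int\frac{n_i(y)}{4\pi|x-y|}\,dy\right|\lesssim\int_{|x-y|>R}\frac{n(y)}{|x-y|^3}\,dy.
\]
The $L^2$-norm of $|x|^{-3}\mathbf 1_{\{|x|>R\}}$ is a constant times $R^{-3/2}$. Hence, by Young's inequality,
\[
\|h\|_{L^2(\Omega_{2R})}\lesssim\|n\|_{L^2(\Omega_R)}+R^{-3/2}\|n\|_{L^1},
\]
and the lemma follows from \eqref{eq:n}.
\end{proof}

\section{Variational bound for the virial functional}\label{sec:3}

From now on $u$ is the solution in Theorem \ref{thm:main}, and $M$, $E$ denote its mass and energy. Note that $M>0$, since $G(u_0)\neq0$.

\begin{lemma}\label{lem:G}
There is $\delta>0$ such that $G(u(t))\leq-\delta\left(1+T(u(t))\right)$ for all $t\in I$.
\end{lemma}

\begin{proof}
Let $v=u(t)$ at a time when $G(v)\leq0$. Then $T(v)>0$, $P(v)<0$, and $\mu=-2T(v)/(3P(v))$ lies in $(0,1]$. The function $v_\mu=\mu^{3/2}v(\mu\,\cdot)$ has mass $M$, and $G(v_\mu)=\mu^2T(v)+\frac32\mu^3P(v)=0$. By \eqref{eq:gamma} and \eqref{eq:EG}, we get $\gamma(M)\leq E(v_\mu)=\frac16\mu^2T(v)\leq\frac16T(v)$, whence
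\[
G(v)=3E-\frac12T(v)\leq-\kappa,\qquad\kappa:=3\left(\gamma(M)-E\right)>0.
\]
Thus the continuous function $t\mapsto G(u(t))$ takes no value in $(-\kappa,0]$. It is negative at $t=0$, so it is at most $-\kappa$ on all of $I$. Using \eqref{eq:EG} again,
\[
1+T(u(t))=1+6E+2|G(u(t))|\leq\left(\frac{1+6|E|}{\kappa}+2\right)|G(u(t))|.\qedhere
\]
\end{proof}

\section{Blow-up in finite time}\label{sec:4}

For real $\phi\in C_c^\infty(\R^3)$ let $V_\phi(t)=\int\phi\,|u(t)|^2\,dx$. The standard virial identity (see Appendix \ref{app}) states that $V_\phi\in C^2(I)$, with
\begin{equation}\label{eq:virial}
\begin{aligned}
V_\phi'&=\Im\int\bar u\,\nabla\phi\cdot\nabla u\,dx,\\
V_\phi''&=\int\left((\nabla^2\phi\,\nabla u)\cdot\nabla\bar u-\frac14n\Delta^2\phi-n\nabla W\cdot\nabla\phi\right)dx.
\end{aligned}
\end{equation}
By Lemma \ref{lem:stress} and an integration by parts, $V_\phi''=\Lambda_\phi$, where
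\begin{equation}\label{eq:Lambda}
\Lambda_\phi(t):=\int\left((\nabla^2\phi\,\nabla u)\cdot\nabla\bar u+\nabla^2\phi:\Pi-\frac14n\Delta^2\phi\right)dx.
\end{equation}
Since $|\nabla u|^2$, $\Pi$ and $n$ belong to $C(I;L^1)$, the quantity $\Lambda_\phi$ is defined for every smooth $\phi$ such that $\nabla^2\phi$ and $\Delta^2\phi$ are bounded.

\subsection{Estimate of the remainder}
Fix a smooth concave function $\theta:[0,\infty)\to[0,\infty)$ with $\theta(s)=s$ on $[0,2]$ and $\theta$ constant on $[3,\infty)$. For $R\geq1$ set
\[
\rho(x)=R^2\,\theta\left(\frac{|\bar x|^2}{2R^2}\right)+\frac{x_3^2}{2},\qquad B=\Id-\nabla^2\rho.
\]
The third row and column of $B$ vanish, and the remaining block is $(1-\theta')\Id-\theta''R^{-2}\,\bar x\otimes\bar x$. Hence $B$ is positive semidefinite and $|B|\lesssim\mathbf 1_{\Omega_{2R}}$. By scaling, $|\Delta^2\rho|\lesssim R^{-2}$.

Insert $\nabla^2\rho=\Id-B$ in \eqref{eq:Lambda}. By Lemma \ref{lem:stress} the identity matrix contributes $T(u)+\frac32P(u)=G(u)$, so
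\[
\Lambda_\rho=G(u)-\int(B\nabla u)\cdot\nabla\bar u\,dx-\int B:\Pi\,dx-\frac14\int n\Delta^2\rho\,dx.
\]
The first integral is nonnegative, and the second is controlled by Lemma \ref{lem:ext}. Therefore
\[
\Lambda_\rho\leq G(u)+C\left(R^{-1}M\,T(u)+R^{-3}M^2+R^{-2}M\right),
\]
with $C$ independent of $R$ and $t$. By Lemma \ref{lem:G}, we can fix $R$ so large that
\begin{equation}\label{eq:neg}
\Lambda_\rho(t)\leq-\frac\delta2\qquad\hbox{for all }t\in I.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\chi\in C_c^\infty(\R^3)$ with $0\leq\chi\leq1$ and $\chi=1$ near the origin, and let $\phi_L=\chi(\cdot/L)\rho$ for $L\geq1$. We have $0\leq\rho\leq|x|^2/2$ and $|\nabla\rho|\leq|x|$, and the higher derivatives of $\rho$ are bounded. So $\nabla^2\phi_L$ and $\Delta^2\phi_L$ are bounded uniformly in $L$, and they converge pointwise to $\nabla^2\rho$ and $\Delta^2\rho$.

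Moreover $\phi_L\lesssim R^2+x_3^2$ and $|\nabla\phi_L|\lesssim R^2+|x_3|$. As $u_0\in H^1$ and $x_3u_0\in L^2$, both $V_{\phi_L}(0)$ and $|V_{\phi_L}'(0)|$ are bounded by a constant $C_0$ independent of $L$. Taylor's formula gives, for $t\in I$,
\[
0\leq V_{\phi_L}(t)\leq C_0(1+|t|)+\int_0^t(t-s)\Lambda_{\phi_L}(s)\,ds.
\]
Let $L\to\infty$. By dominated convergence and \eqref{eq:neg},
\[
0\leq C_0(1+|t|)-\frac\delta4t^2\qquad\hbox{for all }t\in I.
\]
Hence $I$ is bounded, that is, $T_{min}$ and $T_{max}$ are both finite.\qed

\appendix

\section{The virial identity in the energy space}\label{app}

We verify \eqref{eq:virial}. If $i\partial_tv+\frac12\Delta v=F$, with $v$ smooth in $x$ and $C^1$ in $t$, direct differentiation gives
\begin{align*}
\partial_t|v|^2&=-\nabla\cdot\Im(\bar v\nabla v)+2\Im(\bar vF),\\
\partial_t\Im(\bar v\,\partial_kv)&=\frac14\partial_k\Delta|v|^2-\sum_j\partial_j\Re(\partial_j\bar v\,\partial_kv)+2\Re(\bar F\partial_kv)-\partial_k\Re(\bar Fv).
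\end{align*}
Let $u\in C(I;H^1)$ solve \eqref{GP}. By \eqref{eq:reg} and $H^1\subset L^6$, we have $Wu\in C(I;L^2)$. Apply the two identities with $v$ and $F$ the mollifications in $x$ of $u$ and $Wu$. Every term is a product of two factors taken from $v,\nabla v,F$ and their conjugates, or a derivative of such a product. These factors converge in $L^2$, locally uniformly in $t$. So the identities hold in the sense of distributions for $v=u$ and $F=Wu$.

Since $W$ is real, the terms containing $F$ then equal $0$ in the first identity and $W\partial_kn-\partial_k(Wn)=-n\,\partial_kW$ in the second. Testing the first against $\phi$, testing the second against $\partial_k\phi$, and summing over $k$, we obtain \eqref{eq:virial} in $\mathcal D'(I)$. The right-hand sides are continuous in $t$ by \eqref{eq:reg}, so $V_\phi\in C^2(I)$.

\end{document}
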